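\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\crob}{c^*_{\mathrm{Rob}}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{Symmetrization along segments and the fastest cylinder\\ for non-KPP bulk-surface systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the speed of invasion in a cylinder depends on the shape of its section, for bulk-surface systems and for Robin boundary conditions. The reaction terms are of arbitrary type (monostable, ignition, bistable or multistable), so that the speed is not given by an eigenvalue problem.

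Our main tool is a new symmetrization. Given a function on a domain, with values in any Hilbert space, we find a segment along which it can be read as a radial function on the ball of the same volume, without increasing the sum of its bulk and boundary energies. This gives a Faber-Krahn inequality for all isotropic first order energies with a nonnegative boundary term. The Bossel-Daners inequality is the scalar quadratic case.

We deduce that, under Robin conditions, the round cylinder is the fastest for every reaction and in every dimension. For bulk-surface systems with equal diffusivities, we solve the maximization problem under a volume or perimeter constraint: the ball is the only optimal section if it is faster than the surface alone, and no optimal section exists if it is slower. For different diffusivities, the same bound on the speed holds up to their ratio.
\end{abstract}

\section{Introduction}

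Let $\omega$ be a bounded, connected, open subset of $\R^N$, $N\ge2$, with smooth boundary. We call such a set a \emph{section}, and we write $\Omega=\R\times\omega$ and $\Sigma=\R\times\partial\omega$. This paper deals with the bulk-surface system
\begin{equation}\label{eq:sys}
\left\{
\begin{array}{ll}
\partial_t v=d\Delta v+f(v), & \quad t>0,\ (x,y)\in\Omega,\\[3pt]
d\,\partial_n v=\mu u-\nu v, & \quad t>0,\ (x,y)\in\Sigma,\\[3pt]
\partial_t u=D\Delta u+g(u)+\nu v-\mu u, & \quad t>0,\ (x,y)\in\Sigma.
\end{array}
\right.
\end{equation}
Here $d,D,\mu,\nu$ are positive constants, $n$ is the outward normal, and $\Delta$ stands for the Laplace-Beltrami operator in the last line. On the reaction terms we only assume that, for some $M>0$ and $r\in(0,1)$,
\begin{equation}\label{eq:hyp}
f,g\in C^{1,r}_{loc}([0,+\infty)),\qquad f(0)=g(0)=0,\qquad f,g\le0\ \text{ on }[M,+\infty).
\end{equation}

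System \eqref{eq:sys} describes a population living inside a channel, with density $v$, and on its wall, with density $u$. The usual KPP hypothesis asks the per capita growth to be best at low density. It excludes Allee effects and ignition thresholds, both of which are allowed by \eqref{eq:hyp}. If the wall never releases what it captures ($\mu=0$), then $v$ solves the classical Robin problem
\begin{equation}\label{eq:rob}
\partial_t v=d\Delta v+f(v)\ \text{ in }\Omega,\qquad d\,\partial_n v+\nu v=0\ \text{ on }\Sigma,
\end{equation}
which we treat as well.

Initial data will be continuous, bounded and nonnegative. The \emph{spreading speed} $c^*(\omega)$ is the infimum of the numbers $c>0$ such that every solution of \eqref{eq:sys} whose initial datum vanishes for large $x$ satisfies
\begin{equation}\label{eq:speed}
\lim_{t\to+\infty}\ \sup_{x\ge ct}\Big[\sup_{y\in\partial\omega}u(t,x,y)+\sup_{y\in\omega}v(t,x,y)\Big]=0.
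\end{equation}
This is the speed of the leading edge of the fastest invasions, and in the KPP case it is the usual asymptotic speed of propagation. In the same way we define the speed $\crob(\omega)$ of \eqref{eq:rob}, and the speed $c_g$ of the surface left alone, that is, of $\partial_tu=D\partial_{xx}u+g(u)$ on $\R$. Our question is the following: among sections of given volume or perimeter, which one gives the fastest cylinder?

\medskip

Propagation in systems like \eqref{eq:sys} was first studied by H.~Berestycki, J.-M.~Roquejoffre and L.~Rossi \cite{BRR2,BRR1} in a half-plane, and then in round cylinders in \cite{RTV}. For general sections, B.~Bogosel, T.~Giletti and A.~Tellini \cite{BGT} expressed the KPP speed through a family of principal eigenvalues and raised the question above. Their computations for $N=2$ suggest that the disk is the fastest section in one range of the parameters, which includes $g\equiv0$ and $D\le2d$. In another range they find no maximizer, and the speed approaches that of the surface. A.~Gentile, I.~Mazari-Fouquer and R.~Prunier \cite{GMP} later studied the corresponding eigenvalue, obtaining nonexistence results and analyzing the local optimality of the ball. All of these works rest on a linear problem. For ignition reactions, L.~Dietrich \cite{Di1,Di2} constructed fronts in a strip and found their speed for large $D$. We know of no result on optimal sections beyond the KPP case, even for \eqref{eq:rob}.

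In the KPP case, the speed of \eqref{eq:rob} is a decreasing function of the first Robin eigenvalue of $\omega$. The optimality of the ball is then the inequality of M.-H.~Bossel \cite{Bos} and D.~Daners \cite{Dan}. Their level set method was extended to the $p$-Laplacian in \cite{BD}. Some other scalar energies with boundary terms have been handled by free discontinuity and reflection arguments \cite{BG1,BG2}, by Talenti-type comparison \cite{ANT} and by mass transportation \cite{MV}.

Without the KPP condition, the eigenvalue has to be replaced by an exponentially weighted energy. This energy goes back to P.~C.~Fife and J.~B.~McLeod \cite{FM}, and C.~B.~Muratov, M.~Lucia and M.~Novaga \cite{LMN,Mur,MN} used it to characterize speeds in cylinders. Under Dirichlet conditions it decreases by Steiner symmetrization. In our setting it contains a boundary term, which symmetrization may increase. Moreover, seen from the section, the unknown at a point $y$ is the whole profile $v(\cdot,y)$. We thus face a vector-valued problem, with no level sets to rearrange.

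We overcome this difficulty by means of the localization lemma of L.~Lov\'asz and M.~Simonovits \cite{LS}, a descendant of the bisection method of \cite{PW}. The idea of localizing in a very large ball, so as to recover the sharp Euclidean isoperimetric constant, appears in the work of F.~Cavalletti and D.~Manini \cite{CM}. To our knowledge, the symmetrization that we derive from it is new.

\paragraph{Outline of the paper and main results.}
Section~\ref{sec:prelim} relates $c^*(\omega)$ to the sign of the weighted energy. We follow the ideas of \cite{Mur,MN}, and add a comparison argument to cover $D\ne d$.

Section~\ref{sec:sym} contains the symmetrization, Theorem~\ref{th:segment}, and can be read independently. Its first consequence is Corollary~\ref{cor:FK}, a Faber-Krahn inequality for vector-valued energies with arbitrary potentials and arbitrary nonnegative boundary terms.

In Section~\ref{sec:shape} we answer our question. Let $B$ be a ball. For every $f$ satisfying \eqref{eq:hyp}, Theorem~\ref{th:robin} states that
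\[
\crob(\omega)\le\crob(B)\qquad\text{whenever }|\omega|\le|B|,
\]
and that $B$ is the only maximizer if its speed is positive. For \eqref{eq:sys} with $D=d$, and for all $f$ and $g$, Theorem~\ref{th:main} states that
\[
\sup_{|\omega|=|B|}c^*(\omega)=\sup_{|\partial\omega|=|\partial B|}c^*(\omega)=\max\{c^*(B),c_g\},
\]
and it settles existence and uniqueness of maximizers when $c^*(B)\neq c_g$. For equal diffusivities, the alternative observed in \cite{BGT} therefore holds for arbitrary reactions. When $D\ne d$, Theorem~\ref{th:D} gives the same upper bound up to the factor $\max\{D/d,d/D\}$. Some factor is needed in general, and we do not determine the best one.

\section{Preliminaries: a variational description of the speed}\label{sec:prelim}

We take for granted the basic theory of \eqref{eq:sys}, namely well-posedness, parabolic estimates, and the weak and strong comparison principles (see \cite{BRR1,BGT}). It does not depend on the KPP condition, and it is unaffected by constant drifts in the $x$-direction. We write $w=(u,v)$, and inequalities between pairs are meant componentwise.

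A constant pair $\bar w=(\bar u,\bar v)$ with $\mu\bar u=\nu\bar v$ and $\bar u,\bar v\ge M$ is a supersolution, and we call it an \emph{upper state}. We fix one of them, and a Lipschitz constant $K>0$ for $f$ and $g$ on $[0,\bar u+\bar v]$. The primitives $F$ and $G$ of $f$ and $g$ which vanish at $0$ then satisfy
\begin{equation}\label{eq:FG}
F(s),\ G(s)\le Ks^2/2\qquad\text{for all }s\ge0 .
\end{equation}
For $\lambda>0$, we set
\[
\|w\|_\lambda^2=\int_\Omega e^{\lambda x}v^2+\frac\mu\nu\int_\Sigma e^{\lambda x}u^2
\]
and
\begin{equation}\label{eq:Phi}
\Phi^\omega_\lambda(w)=\int_\Omega e^{\lambda x}\Big[\frac d2|\nabla v|^2-F(v)\Big]
+\int_\Sigma e^{\lambda x}\Big[\frac\mu\nu\Big(\frac D2|\nabla u|^2-G(u)\Big)+\frac{(\mu u-\nu v)^2}{2\nu}\Big].
\end{equation}
The superscript is omitted when the section is clear. This energy is defined on the set $\T_\lambda$ of bounded nonnegative pairs such that $\|w\|_\lambda+\|\nabla w\|_\lambda<+\infty$. We denote by $\T_0$ the set of nonnegative, compactly supported pairs which are $C^1$ up to the boundary. By cutting off and mollifying, any $w\in\T_\lambda$ can be approximated by elements of $\T_0$ with convergence of the energy. Finally, we define
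\[
\lambda^*(\omega)=\sup\big\{\lambda>0:\ \Phi^\omega_\lambda(w)<0\text{ for some }w\in\T_\lambda\big\},
\]
with $\sup\emptyset=0$.

\begin{theo}\label{th:speed}
We have
\[
\min\{d,D\}\,\lambda^*(\omega)\le c^*(\omega)\le\max\{d,D\}\,\lambda^*(\omega).
\]
If $D=d$, then $c^*(\omega)=d\lambda^*(\omega)$. In this case, for each $c\in(0,c^*(\omega))$ there are $L>0$ and a nonnegative pair $\underline w\not\equiv0$ such that every solution starting above $\bar w$ on $\{|x|\le L\}$ stays above $\underline w(x-ct,y)$ for all $t>0$.
\end{theo}

Thus, when $D=d$, the speed $c^*(\omega)$ is also observed on large compactly supported data. The proof is postponed to Section~\ref{sec:proofspeed}.

\begin{rmk}\label{rmk:scalar}
All the statements and proofs of this section apply to the two scalar equations of the introduction, after deleting the irrelevant terms. For \eqref{eq:rob}, the integrand on $\Sigma$ in \eqref{eq:Phi} becomes $e^{\lambda x}\nu v^2/2$, and $\crob$ is $d$ times the critical exponent. For the surface equation, the energy is
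\[
\Psi_\lambda(u)=\int_\R e^{\lambda x}\Big[\frac D2(u')^2-G(u)\Big]dx,
\]
and $c_g=D\lambda_g$, where $\lambda_g$ is the critical exponent of $\Psi_\lambda$.
\end{rmk}

\subsection{Some properties of $\Phi_\lambda$}

Denote the axial part of the energy by
\[
\K_\lambda(w)=\frac d2\int_\Omega e^{\lambda x}(\partial_xv)^2+\frac{\mu D}{2\nu}\int_\Sigma e^{\lambda x}(\partial_xu)^2 .
\]
For $\theta>0$, let $w_\theta(x,y)=w(\theta x,y)$. A change of variables gives
\begin{equation}\label{eq:scaling}
\theta\,\Phi_{\theta\lambda}(w_\theta)=\Phi_\lambda(w)+(\theta^2-1)\K_\lambda(w),\qquad
\theta\,\|w_\theta\|_{\theta\lambda}^2=\|w\|_\lambda^2 .
\end{equation}

\begin{prop}\label{prop:basic}
\begin{enumerate}[label=(\roman*)]
\item The number $\lambda^*(\omega)$ is finite. For $\lambda>0$, the energy $\Phi_\lambda$ takes negative values if and only if $\lambda<\lambda^*(\omega)$.
\item If $\lambda>\lambda^*(\omega)$, there is $\delta>0$ such that $\Phi_\lambda(w)\ge\delta\|w\|_\lambda^2$ on $\T_\lambda$.
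\item Replacing $w$ with $\min\{w,\bar w\}$ does not increase $\Phi_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
The Hardy inequality $\int_\R e^{\lambda x}(\varphi')^2\ge\frac{\lambda^2}4\int_\R e^{\lambda x}\varphi^2$ gives
\begin{equation}\label{eq:hardy}
\K_\lambda(w)\ge\frac{\lambda^2}{8}\min\{d,D\}\,\|w\|_\lambda^2 .
\end{equation}
Together with \eqref{eq:FG}, this shows that $\Phi_\lambda\ge0$ for large $\lambda$. If $\Phi_\lambda(w)<0$, then \eqref{eq:scaling} gives $\Phi_{\theta\lambda}(w_\theta)<0$ for all $\theta\le1$, and also for $\theta$ slightly larger than $1$. This proves (i).

For (ii), choose $\theta<1$ with $\theta\lambda>\lambda^*(\omega)$. Then $\Phi_\lambda\ge(1-\theta^2)\K_\lambda$ by \eqref{eq:scaling}, and we conclude by \eqref{eq:hardy}.

For (iii), notice that $F$ and $G$ are nonincreasing on $[M,+\infty)$. Moreover $\mu u$ and $\nu v$ are truncated at the same level, so that $|\mu u-\nu v|$ does not increase.
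\end{proof}

The gradient flow of $\Phi_\lambda$ for the norm $\|\cdot\|_\lambda$ is
\begin{equation}\label{eq:aux}
\left\{
\begin{array}{ll}
\partial_t v=d(\Delta v+\lambda\partial_xv)+f(v), & \quad\text{in }\Omega,\\[3pt]
d\,\partial_n v=\mu u-\nu v, & \quad\text{on }\Sigma,\\[3pt]
\partial_t u=D(\Delta u+\lambda\partial_xu)+g(u)+\nu v-\mu u, & \quad\text{on }\Sigma.
\end{array}
\right.
\end{equation}
A solution $\hat w$ which starts below an upper state remains below it, so $f$ and $g$ may be regarded as globally Lipschitz. The standard theory of gradient flows in Hilbert spaces \cite{Bre} then shows that, if $\hat w(0)\in\T_\lambda$, then $\hat w(t)\in\T_\lambda$ for all $t>0$ and
\begin{equation}\label{eq:dissip}
\Phi_\lambda(\hat w(t))+\int_0^t\|\partial_t\hat w\|_\lambda^2=\Phi_\lambda(\hat w(0)).
\end{equation}

The next result provides test functions of comparable size throughout each cross section. It will only be needed for the equality cases.

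\begin{prop}\label{prop:harnack}
Assume that $D=d$. There is a constant $C_\omega$ such that, for every $\lambda\in(0,\lambda^*(\omega))$, one can find $w\in\T_0$ with $\Phi_\lambda(w)<0$ and
\begin{equation}\label{eq:harnack}
\max\Big\{\max_{\partial\omega}u(x,\cdot),\ \max_{\overline\omega}v(x,\cdot)\Big\}\le C_\omega\min_{\overline\omega}v(x,\cdot)\qquad\text{for all }x\in\R .
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:basic}, there is a continuous pair $w^0\in\T_\lambda$ with $w^0\le\bar w$ and $\Phi_\lambda(w^0)<0$. Let $\hat w$ solve \eqref{eq:aux} with this datum, so that $\Phi_\lambda(\hat w(1))<0$. By comparison,
\[
e^{-K}\mathsf S(1)w^0\le\hat w(1)\le e^{K}\mathsf S(1)w^0,
\]
where $\mathsf S$ is the semigroup of \eqref{eq:aux} with $f=g=0$. Since $D=d$, we have $\mathsf S(t)=\mathsf P(t)\mathsf H(t)$. Here $\mathsf H$ is the semigroup of $d(\partial_{xx}+\lambda\partial_x)$, acting in $x$ on both components, and $\mathsf P$ is the semigroup of the linear system on the section, which does not depend on $\lambda$.

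We claim that, if $\varphi\ge0$ and $\|\varphi\|_{L^1}=1$, then both components of $\mathsf P(1)\varphi$ lie between two fixed positive constants. For $t>0$, the operator $\mathsf P(t)$ maps $L^2$ boundedly into $C^1$. Being self-adjoint (with the weight $\mu/\nu$ on $\partial\omega$), it also maps $L^1$ into $L^2$. This gives the upper bound, and shows that the pairs $\mathsf P(1/2)\varphi$ lie in a compact set $Z$ of nonnegative continuous pairs. Pairing with the positive principal eigenfunction, we see that $Z$ can be chosen not to contain $0$. By the strong maximum principle, the continuous function $\psi\mapsto\min\mathsf P(1/2)\psi$ is positive on $Z$, and the claim follows.

Applying the claim to $\mathsf H(1)w^0(x,\cdot)$ for each $x$, we get \eqref{eq:harnack} for the $C^1$ pair $\hat w(1)$. Multiplication by a wide cutoff function of $x$ preserves \eqref{eq:harnack} and the sign of the energy.
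\end{proof}

\subsection{Proof of Theorem~\ref{th:speed}}\label{sec:proofspeed}

\emph{Upper bound.} Let $\lambda>\lambda^*(\omega)$ and $c_1=\lambda\max\{d,D\}$. Let $w$ solve \eqref{eq:sys} with a datum vanishing for large $x$. This datum lies below $\zeta(x)\bar w'$, where $\bar w'$ is a large upper state and $\zeta$ is smooth, nonincreasing, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Notice that $\zeta\bar w'\in\T_\lambda$.

The solution $\hat w$ of \eqref{eq:aux} starting from $\zeta\bar w'$ is nonincreasing in $x$. Since $c_1\ge d\lambda$ and $c_1\ge D\lambda$, the pair $\hat w(t,x-c_1t,y)$ is a supersolution of \eqref{eq:sys}, and so it lies above $w$. On the other hand, \eqref{eq:dissip} and $\Phi_\lambda\ge0$ yield $\int_0^\infty\|\partial_t\hat w\|_\lambda^2<+\infty$, whence
\[
\|\hat w(t)\|_\lambda^2\le C(1+t).
\]
For any $\eta>0$, the squared $L^2$ norm of $\hat w(t)$ on $\{x\ge\eta t-1\}$ is therefore at most $C(1+t)e^{-\lambda(\eta t-1)}$. By parabolic estimates, $\hat w(t)\to0$ uniformly on $\{x\ge\eta t\}$. Hence \eqref{eq:speed} holds with $c=c_1+\eta$, and the upper bound follows.

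\medskip

\noindent\emph{Lower bound.} Let $0<\lambda<\lambda^*(\omega)$ and $c_2=\lambda\min\{d,D\}$. There is a pair below $\bar w$, supported in some set $\{|x|<L\}$, with negative energy. Extend $f$ and $g$ by constants outside $[0,\bar v]$ and $[0,\bar u]$, so that $F$ and $G$ are bounded from above. By the direct method, $\Phi_\lambda$ has a minimizer $\underline w$ among the $H^1$ pairs on $\{|x|<L\}$ which vanish at $x=\pm L$. By truncation, we may assume that $0\le\underline w\le\bar w$. It is a weak stationary solution of \eqref{eq:aux} in $\{|x|<L\}$, and it is nontrivial since its energy is negative. We extend it by $0$.

Let $w$ solve \eqref{eq:sys} with datum $\zeta(x)\bar w$, where $\zeta$ is as above and equals $1$ on $(-\infty,L]$. Then $w$ is nonincreasing in $x$. Since $c_2\le d\lambda$ and $c_2\le D\lambda$, the pair $w(t,x+c_2t,y)$ is a supersolution of \eqref{eq:aux}. By comparison in $\{|x|<L\}$,
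\[
w(t,x+c_2t,y)\ge\underline w(x,y)\qquad\text{for all }t>0 .
\]
Thus \eqref{eq:speed} fails for $c<c_2$, which proves the lower bound.

When $D=d$, the pair $w(t,x+c_2t,y)$ solves \eqref{eq:aux} exactly. Monotonicity is then not needed, and the last statement of the theorem follows. \qed

\section{Symmetrization along a segment}\label{sec:sym}

In this section, $B\subset\R^N$ is the ball of radius $R$ centered at the origin, and $\omega$ is a section with $|\omega|\le|B|$. By the isoperimetric inequality,
\[
\sigma(\omega):=\frac{|\partial\omega|}{|\omega|}-\frac{|\partial B|}{|B|}\ge0,
\]
with equality only if $\omega$ is a translate of $B$. Let $\Gamma$ be the set of $1$-Lipschitz paths $\gamma:[0,R]\to\overline\omega$ whose image is a segment, possibly reduced to a point, and such that $\gamma(R)\in\partial\omega$. This set is compact for the uniform topology.

Each $\gamma\in\Gamma$ turns a function $v$ on $\overline\omega$ into the radial function $v(\gamma(|z|))$ on $B$. This operation does not increase gradients, and boundary values remain boundary values. Our result says that $\gamma$ can be chosen so as to control integrals as well.

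\begin{theo}\label{th:segment}
For all $h\in C(\overline\omega)$ and $b\in C(\partial\omega)$, there exists $\gamma\in\Gamma$ such that
\begin{equation}\label{eq:segment}
\frac1{|B|}\left(\int_Bh(\gamma(|z|))\,dz+|\partial B|\,b(\gamma(R))\right)+\sigma(\omega)\min_{\partial\omega}b
\ \le\ \frac1{|\omega|}\left(\int_\omega h+\int_{\partial\omega}b\right).
\end{equation}
\end{theo}

Before proving it, we give two consequences. Let $X$ be a Hilbert space, let $\Theta:X\to[0,+\infty)$ be continuous, and let $\mathcal L:X\times[0,+\infty)\to\R$ be continuous and nondecreasing in its second variable. For $v:\overline\omega\to X$, we write $|\nabla v|^2=\sum_i\|\partial_iv\|_X^2$ and
\[
E_\omega(v)=\int_\omega\mathcal L(v,|\nabla v|)+\int_{\partial\omega}\Theta(v).
\]

\begin{cor}\label{cor:FK}
For every $v\in C^1(\overline\omega;X)$, there is a radial Lipschitz function $V:\overline B\to X$ such that
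\[
\frac{E_B(V)}{|B|}+\sigma(\omega)\min_{\partial\omega}\Theta(v)\le\frac{E_\omega(v)}{|\omega|}.
\]
In particular, the infimum of the energy is smallest on the ball among sections of given volume.
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:segment} with $h=\mathcal L(v,|\nabla v|)$ and $b=\Theta(v)$, and set $V(z)=v(\gamma(|z|))$. Then $|\nabla V(z)|\le|\nabla v|(\gamma(|z|))$ almost everywhere, and $V=v(\gamma(R))$ on $\partial B$.
\end{proof}

No convexity, homogeneity or cooperative structure is required here. For example, take $X=\R$, $\Theta(v)=\beta|v|^p$ and $\mathcal L(v,\xi)=\xi^p-\Lambda|v|^p$, where $\Lambda$ is the first Robin eigenvalue of the $p$-Laplacian on $B$. Then $E_B\ge0$, hence $E_\omega\ge0$, which is the inequality of \cite{Bos,Dan,BD} for smooth domains. The choice $\mathcal L=\xi^2/2-v$, $\Theta=\beta v^2/2$ gives the Saint-Venant inequality of \cite{BG2}.

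The path in Theorem~\ref{th:segment} depends on $h$ and $b$, but a single random path works for all of them. One obtains a linear symmetrization which is equimeasurable on average.

\begin{cor}
Assume that $|\omega|=|B|$. There is a probability measure $\pi$ on $\Gamma$ such that, for all $h\in C(\overline\omega)$ and all nonnegative $b\in C(\partial\omega)$,
\[
\int_\Gamma\int_Bh(\gamma(|z|))\,dz\,d\pi(\gamma)=\int_\omega h,\qquad
|\partial B|\int_\Gamma b(\gamma(R))\,d\pi(\gamma)\le\int_{\partial\omega}b .
\]
\end{cor}

\begin{proof}
For $b\ge0$, the functions
\[
\gamma\mapsto\int_Bh(\gamma(|z|))\,dz+|\partial B|\,b(\gamma(R))-\int_\omega h-\int_{\partial\omega}b
\]
form a convex cone in $C(\Gamma)$. By Theorem~\ref{th:segment}, it does not meet the open cone of positive functions. The Hahn-Banach and Riesz theorems provide a probability measure which gives all these functions a nonpositive integral. It remains to consider the pairs $(\pm h,0)$ and $(0,b)$.
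\end{proof}

\subsection{Proof of Theorem~\ref{th:segment}}

We use the localization lemma of \cite{LS}, in the form stated in \cite{KLS}. Another proof can be found in \cite{FG}.

\begin{lem}\label{lem:LS}
Let $\varphi_1,\varphi_2$ be lower semicontinuous integrable functions on $\R^N$ with positive integrals. Then there are $p,q\in\R^N$ and an affine function $\ell:[0,1]\to[0,+\infty)$ such that
\[
\int_0^1\varphi_i\big((1-s)p+sq\big)\,\ell(s)^{N-1}ds>0,\qquad i=1,2 .
\]
\end{lem}

The weight $\ell^{N-1}$ is that of radial functions on a spherical shell. We will use $\varphi_1$ to control the energy, and $\varphi_2$ to make the volume of the shell at most $|B|$, up to a small error. We will then fill the hole of the shell.

\medskip

\noindent\emph{Step 1. Reduction.} It is enough to show that, if
\begin{equation}\label{eq:neg}
b>0\qquad\text{and}\qquad\int_\omega h+\int_{\partial\omega}b<0,
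\end{equation}
then there is $\gamma\in\Gamma$ such that
\begin{equation}\label{eq:goal}
\int_0^Rh(\gamma(r))\,r^{N-1}dr+R^{N-1}b(\gamma(R))\le0 .
\end{equation}
Indeed, for general $h,b$ and $\eta>0$, set
\[
b_\eta=b-\min b+\eta,\qquad m_\eta=\eta+\frac1{|\omega|}\Big(\int_\omega h+\int_{\partial\omega}b_\eta\Big).
\]
The pair $(h-m_\eta,b_\eta)$ satisfies \eqref{eq:neg}, and for this pair \eqref{eq:goal} reads
\[
\frac1{|B|}\Big(\int_Bh(\gamma(|z|))\,dz+|\partial B|\,b_\eta(\gamma(R))\Big)\le m_\eta .
\]
Letting $\eta\to0$ and using the compactness of $\Gamma$, we get \eqref{eq:segment}.

From now on we assume \eqref{eq:neg}, and we extend $h$ and $b$ continuously to $\R^N$, keeping $b>0$.

\medskip

\noindent\emph{Step 2. Choice of a segment.} For $\eps\in(0,1)$, consider the compact sets
\[
\omega_\eps=\{y:\dist(y,\omega)\le\eps\},\qquad S_\eps=\omega_\eps\setminus\omega .
\]
We denote by $B_\rho$ the open ball of radius $\rho$ centered at the origin, and fix $\rho_0$ such that $\omega_1\subset B_{\rho_0}$. Since $|\omega|\le|B|$, we can choose radii $R_\eps$ such that $|B_{R_\eps}|>|\omega_\eps|$ and $R_\eps\to R$ as $\eps\to0$. For $\rho>\max\{\rho_0,R_\eps\}$, define
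\[
\varphi_1=-h\,\mathbf 1_{\omega_\eps}-\frac b\eps\,\mathbf 1_{S_\eps},\qquad
\varphi_2=\Big(\frac{R_\eps}\rho\Big)^N\mathbf 1_{B_\rho}-\mathbf 1_{\omega_\eps}.
\]
The function $\varphi_2$ is lower semicontinuous, has a positive integral, and is negative on $\omega_\eps$.

Since $\partial\omega$ is smooth, $\eps^{-1}\int_{S_\eps}b\to\int_{\partial\omega}b$. Therefore $\int\varphi_1>0$ when $\eps$ is small. For small $\eps$ we also have $\varphi_1<\min\{-h,0\}$ on the closed set $S_\eps$, so that $\varphi_1$ is lower semicontinuous. We fix such an $\eps$. The radius $\rho$ will be chosen large, depending on $\eps$.

Apply Lemma~\ref{lem:LS}. We have $p\ne q$, because $\varphi_1$ and $\varphi_2$ are never both positive. Both functions vanish outside $B_\rho$, so we may restrict the segment to $\overline{B_\rho}$. As the inequalities are strict, we may also perturb $\ell$ so that it is not constant. We parametrize the line by arclength, starting from the point where $\ell$ vanishes, in the direction in which $\ell$ increases. This gives a unit speed line $y(t)$ and an interval $J=[s_1,s_2]\subset[0,+\infty)$ such that $y(J)\subset\overline{B_\rho}$ and
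\begin{equation}\label{eq:needle}
\int_J\varphi_i(y(t))\,t^{N-1}dt>0,\qquad i=1,2 .
\end{equation}

By \eqref{eq:needle} with $i=2$, the set $\{t\in J:y(t)\in\omega_\eps\}$ is not the whole of $J$. Hence each of its connected components has an endpoint at which $\dist(y(t),\omega)=\eps$. The components whose image meets $\omega$ thus have length at least $\eps$, and there are finitely many of them. Outside these components, $\varphi_1(y(t))\le0$. So one of them, say $[t_1,t_2]$, satisfies
\begin{equation}\label{eq:comp}
t_2-t_1\ge\eps,\qquad\int_{t_1}^{t_2}\Big(h+\frac b\eps\mathbf 1_{S_\eps}\Big)(y(t))\,t^{N-1}dt<0 .
\end{equation}

\medskip

\noindent\emph{Step 3. The volume of the shell.} Define $a>0$ by $a^N=t_2^N-t_1^N$. Then
\[
\eps\le t_2-t_1\le a\le t_2\qquad\text{and}\qquad a^N\ge\eps\,t_2^{N-1}.
\]
We claim that, if $\rho$ is large enough, then
\begin{equation}\label{eq:claim}
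a\le R'_\eps:=R_\eps+\eps\qquad\text{and}\qquad t_2<s_2 .
\end{equation}
From \eqref{eq:needle} with $i=2$, we get
\begin{equation}\label{eq:vol}
a^N\le\Big(\frac{R_\eps}\rho\Big)^N\big(s_2^N-s_1^N\big).
\end{equation}
Moreover $s_2-s_1\le2\rho$, and $s_2\le t_2+\rho+\rho_0$ because $y(t_2)\in B_{\rho_0}$. Therefore
\[
\eps\,t_2^{N-1}\le2NR_\eps^N\Big(\frac{s_2}\rho\Big)^{N-1}\le2NR_\eps^N\Big(\frac{t_2}\rho+2\Big)^{N-1}.
\]
As $N\ge2$, this means that $t_2\le C_\eps(t_2/\rho+2)$, with $C_\eps$ independent of $\rho$. Hence $t_2\le4C_\eps$ as soon as $\rho\ge2C_\eps$. Going back to \eqref{eq:vol}, we find
\[
\eps\le a\le R_\eps\frac{s_2}\rho\le R_\eps\Big(1+\frac{4C_\eps+\rho_0}\rho\Big).
\]
For large $\rho$, this gives both $a\le R'_\eps$ and $s_2\ge\eps\rho/R_\eps>4C_\eps\ge t_2$. The claim is proved.

Since $t_2<s_2$, we have $\dist(y(t_2),\omega)=\eps$. Consequently $y(t)\in S_\eps$ for all $t\in[t_2-\eps,t_2]$. Using $\eps\le a\le t_2$ and $a\le R'_\eps$, we also obtain
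\begin{equation}\label{eq:end}
\int_{t_2-\eps}^{t_2}t^{N-1}dt\ge\int_{a-\eps}^{a}t^{N-1}dt\ge\frac{a^N}N\Big[1-\Big(1-\frac\eps{R'_\eps}\Big)^N\Big].
\end{equation}

\medskip

\noindent\emph{Step 4. Filling the hole.} For $r\in[0,R]$, let
\[
\gamma_\eps(r)=y\Big(\big(t_1^N+(ar/R)^N\big)^{1/N}\Big).
\]
This path runs from $y(t_1)$ to $y(t_2)$ inside $\omega_\eps$. By Minkowski's inequality, its Lipschitz constant is at most $a/R\le R'_\eps/R$. Furthermore,
\[
\int_{t_1}^{t_2}h(y(t))\,t^{N-1}dt=\Big(\frac aR\Big)^N\int_0^Rh(\gamma_\eps(r))\,r^{N-1}dr .
\]
We insert this identity and \eqref{eq:end} in \eqref{eq:comp}, and divide by $(a/R)^N$. As $b>0$, the result is
\[
\int_0^Rh(\gamma_\eps(r))\,r^{N-1}dr+\frac{R^N}{N\eps}\Big[1-\Big(1-\frac\eps{R'_\eps}\Big)^N\Big]\min_{|y-\gamma_\eps(R)|\le\eps}b(y)<0 .
\]
Now let $\eps\to0$. The coefficient of the minimum tends to $R^{N-1}$. Along a sequence, $\gamma_\eps$ converges uniformly to a $1$-Lipschitz path $\gamma$, whose image is a segment contained in $\overline\omega$. Since $\gamma_\eps(R)\notin\omega$, we have $\gamma(R)\in\partial\omega$. Thus $\gamma\in\Gamma$ and \eqref{eq:goal} holds. \qed

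\section{Dependence of the speed on the shape of the section}\label{sec:shape}

We can now return to the optimization of the speed. As before, $B$ is a ball, and $f$ and $g$ only satisfy \eqref{eq:hyp}. Let $\mathcal O$ be any one of the three classes of sections
\[
\{\omega:|\omega|=|B|\},\qquad\{\omega:|\partial\omega|=|\partial B|\},\qquad\{\omega:|\omega|\le|B|\}.
\]
By the isoperimetric inequality, the last class contains the other two. We start with the Robin problem.

\begin{theo}\label{th:robin}
For every $\omega\in\mathcal O$, we have $\crob(\omega)\le\crob(B)$. If $\crob(B)>0$, equality holds only for the translates of $B$.
\end{theo}

In the bulk-surface system, the ball has to compete with sections of very large boundary, in which the surface dominates.

\begin{theo}\label{th:main}
Assume that $D=d$. Then
\[
\sup_{\omega\in\mathcal O}c^*(\omega)=\max\{c^*(B),c_g\}.
\]
Moreover:
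\begin{enumerate}[label=(\roman*)]
\item if $c^*(B)>c_g$, the translates of $B$ are the only maximizers;
\item if $c^*(B)<c_g$, there is no maximizer.
\end{enumerate}
\end{theo}

When $c^*(B)=c_g$, the ball is a maximizer, but it need not be the only one. For instance, if $f=g$ and $\mu=\nu$, then solutions with $u=v$ independent of $y$ show that all sections have speed $c_g$.

Case (i) occurs in the most studied situation, $g\equiv0$, as soon as $F(s)>0$ for some $s>0$. Indeed, $c_g=0$ in this case. On the other hand, the pair $\zeta(x)(\nu s/\mu,s)$ has negative energy if $\zeta$ is a cutoff function with a long plateau and $\lambda$ is small, so that $c^*(B)>0$. This covers all monostable and ignition reactions, and all bistable ones with positive mass.

Our last result holds for arbitrary diffusivities.

\begin{theo}\label{th:D}
For all $d,D>0$ and every $\omega\in\mathcal O$,
\[
c^*(\omega)\le\max\Big\{\frac Dd,\frac dD\Big\}\,\max\{c^*(B),c_g\}.
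\]
In particular, if $c_g=0$ and some section in $\mathcal O$ can be invaded with positive speed, then so can $B$.
\end{theo}

\begin{rmk}
The factor in Theorem~\ref{th:D} cannot be replaced by $1$ for all $D$. If $g\equiv0$, $f$ is of KPP type and $D>2d$, then the speed of large balls decreases with their radius \cite{RTV}. We have not been able to decide whether the factor can be removed for non-KPP reactions when $g\equiv0$, $D\le2d$ and $D\ne d$. In that range, the system in a moving frame is not the gradient flow of $\Phi_\lambda$.
\end{rmk}

\subsection{Symmetrization of the weighted energy}

For $w=(u,v)\in\T_0$ and $y\in\partial\omega$, we denote the energy carried by the line $\R\times\{y\}$ by
\begin{equation}\label{eq:b}
b(y)=\frac\mu\nu\Psi_\lambda\big(u(\cdot,y)\big)+\frac1{2\nu}\int_\R e^{\lambda x}\big(\mu u(x,y)-\nu v(x,y)\big)^2dx .
\end{equation}
This is a continuous function of $y$. By Proposition~\ref{prop:basic} and Remark~\ref{rmk:scalar}, it is nonnegative when $\lambda\ge\lambda_g$.

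\begin{prop}\label{prop:key}
Let $|\omega|\le|B|$, $\lambda>0$, $\delta\ge0$ and $w\in\T_0$. There is a pair $W=(U,V)$ on the cylinder $\R\times B$, admissible for $\Phi_\lambda^B$, such that
\[
\frac1{|B|}\Big(\Phi^B_\lambda(W)-\delta\int_{\R\times B}e^{\lambda x}V^2\Big)+\sigma(\omega)\min_{\partial\omega}b
\le\frac1{|\omega|}\Big(\Phi^\omega_\lambda(w)-\delta\int_\Omega e^{\lambda x}v^2\Big).
\]
\end{prop}

\begin{proof}
For $y\in\overline\omega$, let
\[
h(y)=\int_\R e^{\lambda x}\Big[\frac d2|\nabla v|^2-F(v)-\delta v^2\Big](x,y)\,dx .
\]
Dropping the derivatives of $u$ along $\partial\omega$, we have
\[
\int_\omega h+\int_{\partial\omega}b\le\Phi^\omega_\lambda(w)-\delta\int_\Omega e^{\lambda x}v^2 .
\]
Let $\gamma$ be the path that Theorem~\ref{th:segment} associates with $h$ and $b$, and set
\[
V(x,z)=v\big(x,\gamma(|z|)\big),\qquad U(x,z)=u\big(x,\gamma(R)\big).
\]
These functions are nonnegative, Lipschitz and compactly supported. Since $\gamma$ does not depend on $x$, we have $\partial_xV=\partial_xv$ and $|\nabla_zV|\le|\nabla_yv|$ almost everywhere, the right-hand sides being evaluated at $(x,\gamma(|z|))$. Moreover $U$ does not depend on $z$, and $V=v(x,\gamma(R))$ on $\R\times\partial B$. Hence
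\[
\Phi^B_\lambda(W)-\delta\int_{\R\times B}e^{\lambda x}V^2\le\int_Bh(\gamma(|z|))\,dz+|\partial B|\,b(\gamma(R)),
\]
and we conclude by \eqref{eq:segment}.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:robin}, \ref{th:main} and~\ref{th:D}}

Throughout, $|\omega|\le|B|$ and $\lambda_0:=\max\{\lambda^*(B),\lambda_g\}$.

\begin{proof}[Proof of Theorem~\ref{th:D}]
Let $\lambda>\lambda_0$. Then $\Phi^B_\lambda\ge0$ and $b\ge0$. Proposition~\ref{prop:key} with $\delta=0$ shows that $\Phi^\omega_\lambda\ge0$ on $\T_0$, hence on $\T_\lambda$. Therefore
\begin{equation}\label{eq:FKlambda}
\lambda^*(\omega)\le\lambda_0 .
\end{equation}
By Theorem~\ref{th:speed} and Remark~\ref{rmk:scalar},
\[
c^*(\omega)\le\max\{d,D\}\,\lambda_0\qquad\text{and}\qquad\min\{d,D\}\,\lambda_0\le\max\{c^*(B),c_g\},
\]
which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1. The value of the supremum.} The upper bound is Theorem~\ref{th:D}. Since $B\in\mathcal O$, we only have to show that the supremum is at least $c_g$. Let $0<\lambda<\lambda_g$, and choose $u_0=u_0(x)$ with $\Psi_\lambda(u_0)<0$. The pair $w=(u_0,\mu u_0/\nu)$ satisfies
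\[
\Phi^\omega_\lambda(w)=A\,|\omega|+\frac\mu\nu\Psi_\lambda(u_0)\,|\partial\omega|,
\]
where $A$ does not depend on $\omega$. This is negative if $|\partial\omega|/|\omega|$ is large, and each class $\mathcal O$ contains flat ellipsoids for which this ratio is as large as we wish. For such sections, $c^*(\omega)\ge d\lambda$.

\medskip

\noindent\emph{Step 2. Coercivity at $\lambda_0$.} Suppose that either we are in case (i) and $\omega$ is not a translate of $B$, or we are in case (ii). In both situations $\lambda_0>0$. We claim that there is $\delta_0>0$ such that
\begin{equation}\label{eq:coercive}
\Phi^\omega_{\lambda_0}(w)\ge\delta_0\|w\|_{\lambda_0}^2\qquad\text{for all $w\in\T_0$ satisfying \eqref{eq:harnack}.}
\end{equation}

In case (i), we have $\lambda_0>\lambda_g$. By Proposition~\ref{prop:basic}(ii), applied to the surface equation, $\Psi_{\lambda_0}(u)$ controls $\int_\R e^{\lambda_0x}u^2$. It follows from \eqref{eq:b}, and then from \eqref{eq:harnack}, that
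\[
b(y)\ge\delta_1\int_\R e^{\lambda_0x}v(x,y)^2dx\ge\delta_2\|w\|_{\lambda_0}^2\qquad\text{for all }y\in\partial\omega,
\]
with $\delta_1,\delta_2>0$ independent of $w$. Since $\Phi^B_{\lambda_0}\ge0$ and $\sigma(\omega)>0$, Proposition~\ref{prop:key} with $\delta=0$ gives \eqref{eq:coercive}.

In case (ii), we have $\lambda_0>\lambda^*(B)$. By Proposition~\ref{prop:basic}(ii), there is $\delta>0$ such that $\Phi^B_{\lambda_0}(W)\ge\delta\int_{\R\times B}e^{\lambda_0x}V^2$ for all admissible $W$. As $b\ge0$, Proposition~\ref{prop:key} gives $\Phi^\omega_{\lambda_0}(w)\ge\delta\int_\Omega e^{\lambda_0x}v^2$. Using \eqref{eq:harnack}, we obtain \eqref{eq:coercive} again.

\medskip

\noindent\emph{Step 3. The strict inequality.} Under the assumptions of Step~2, it remains to prove that $\lambda^*(\omega)<\lambda_0$. We may assume that $\lambda^*(\omega)>0$. Let $0<\lambda<\lambda^*(\omega)$, and let $w$ be given by Proposition~\ref{prop:harnack}. Since $\Phi^\omega_\lambda(w)<0$, we deduce from \eqref{eq:FG} that $\K_\lambda(w)\le\frac K2\|w\|_\lambda^2$.

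Set $\theta=\lambda_0/\lambda$, which is larger than $1$ by \eqref{eq:FKlambda}. The pair $w_\theta$ still satisfies \eqref{eq:harnack}, so \eqref{eq:coercive} and \eqref{eq:scaling} yield
\[
\delta_0\|w\|_\lambda^2\le\theta\,\Phi^\omega_{\lambda_0}(w_\theta)\le(\theta^2-1)\K_\lambda(w)\le(\theta^2-1)\frac K2\|w\|_\lambda^2 .
\]
Thus $\theta^2\ge1+2\delta_0/K$. Letting $\lambda\to\lambda^*(\omega)$, we conclude that
\[
c^*(\omega)\le\Big(1+\frac{2\delta_0}K\Big)^{-1/2}\max\{c^*(B),c_g\}.
\]
This proves both (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:robin}]
We use the energy of Remark~\ref{rmk:scalar}, and we let $\lambda_0$ be its critical exponent on $B$. Proposition~\ref{prop:key} holds with the same proof, the function \eqref{eq:b} being replaced by
\[
b(y)=\frac\nu2\int_\R e^{\lambda x}v(x,y)^2dx .
\]
This function is nonnegative for every $\lambda$. Hence \eqref{eq:FKlambda} follows as before, and $\crob(\omega)\le\crob(B)$.

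Assume now that $\lambda_0>0$ and that $\omega$ is not a translate of $B$. The lower bound on $b$ used in case (i) of Step~2 holds with $\delta_1=\nu/2$. Therefore \eqref{eq:coercive} is satisfied, and Step~3 gives the strict inequality.
\end{proof}

\end{document}
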